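\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\ls}{\lesssim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A necessary and sufficient condition on time-dependent damping for the global existence of small smooth solutions to the multi-dimensional compressible Euler equations}
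\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study compactly supported perturbations of a constant state for the compressible Euler equations in $\R^d$, $d=2,3$, with a general frictional coefficient $\al(t)\ge0$. We assume only symbol-type bounds on the derivatives of $\al$. Thus $\al$ may vanish, be unbounded, and pass between strong and weak damping infinitely often. Let $\Xi(t)=\exp\int_0^t\al$. For two-dimensional flows with arbitrary vorticity and for three-dimensional irrotational flows, we prove that all small smooth solutions are global if and only if
\[
\sup_{t\ge0}\ \frac1{(1+t)^{d+1}}\int_t^\infty\left(\frac{(1+t)^{d-1}\,\Xi(t)}{(1+s)^{d-1}\,\Xi(s)}\right)^{1/2}ds<\infty .
\]
When this fails, every solution with positive excess mass blows up, whatever its size. The condition reduces to the convergence of the integral if $(1+t)\al\le d+3$, and the constant $d+3$ is optimal. Three-dimensional flows with vorticity are shown to be global under one further integral condition.
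\end{abstract}

\section{Introduction}

Consider the Cauchy problem
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=-\al(t)\rho u,\\
&\rho(0,x)=\bar\rho+\ve\rho_0(x)>0,\quad u(0,x)=\ve u_0(x),
\end{aligned}\right.
\end{equation}
in $\R^d$, $d=2,3$. Here $p=A\rho^\gamma$ with $A>0$ and $\gamma>1$, the density $\bar\rho>0$ is constant, and $\rho_0,u_0$ are smooth and supported in $\{|x|\le M\}$. The coefficient $\al$ is smooth and nonnegative. Solutions are always understood to have $\rho>0$.

Without damping, small solutions can blow up, by the work of Sideris \cite{S85} and Rammaha \cite{R}. With constant damping they are global \cite{STW}. Hou and Yin \cite{HY}, following Hou, Witt and Yin \cite{HWY}, located the transition within the family $\al=\mu(1+t)^{-\lambda}$, $\mu>0$. They proved global existence for $0\le\lambda<1$, and for $\lambda=1$, $\mu>3-d$ when $\curl u_0=0$. For the other parameters with $\lambda\ge1$ they proved blowup under sign conditions on the data. They asked whether the assumption $\curl u_0=0$ can be removed.

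Lifespan bounds in the blowup range were later obtained by Lai and Schiavone \cite{LS} and by Cai, Lai and Su \cite{CLS}; see \cite{Su} for one dimension. For $\lambda=1$ and flows with vorticity, global existence is known when $\mu>2$, see \cite[Remark 3.2]{HY} and Crin-Barat, Pan, Shou and Zhu \cite{CPSZ}. Beyond power laws, Crin-Barat, Shou and Zhu \cite{CSZ} proved global existence for positive monotone $\al$ such that $\limsup(1/\al)'$ does not exceed a small constant. This forces $t\al(t)$ to stay large. The papers \cite{CPSZ,CSZ} do not require compact support.

Our aim is to decide which functions $\al$ give global existence. We call $\al$ \emph{regular} if
\begin{equation}\label{reg}
|\al^{(j)}(t)|\le C_j(1+t)^{-j}\Big(\al(t)+\frac1{1+t}\Big),\qquad j=1,2,\dots
\end{equation}
This imposes no monotonicity and no lower bound. It holds for $\mu(1+t)^{-\lambda}$ with any $\lambda\in\R$. Put
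\[
\Xi(t)=\exp\int_0^t\al(s)\,ds,\qquad
\Theta(t)=\int_t^\infty\left(\frac{(1+t)^{d-1}\,\Xi(t)}{(1+s)^{d-1}\,\Xi(s)}\right)^{1/2}ds\in(0,\infty].
\]
The criterion is
\begin{equation}\label{C}
\sup_{t\ge0}\,(1+t)^{-d-1}\,\Theta(t)<\infty .
\end{equation}
For three-dimensional flows with vorticity we also use the condition
\begin{equation}\label{V}
\int_t^\infty\frac{\Xi(t)}{\Xi(s)}\,ds\le C(1+t)^q\quad\text{for some $C,q\ge0$ and all $t\ge0$}.
\end{equation}

\begin{theorem}[\bf Global existence]\label{thm1}
Let $\al$ be regular and satisfy \eqref{C}. If $d=3$, assume also that $\curl u_0=0$ or that \eqref{V} holds. Then for all small $\ve>0$ problem \eqref{euler} has a global $C^\infty$ solution, and
\[
|(\rho-\bar\rho,u)(t,x)|\le C\ve,\qquad
|\nabla(\rho,u)(t,x)|\le C\ve\min\Big\{1,\ \al(t)+\frac1{1+t}\Big\}.
\]
The constant $C$ and the admissible size of $\ve$ depend on $(\rho_0,u_0)$ only through $M$ and the $H^{21}$ norm.
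\end{theorem}

\begin{theorem}[\bf Blowup]\label{thm2}
Let $\al\ge0$ be smooth, not necessarily regular, and suppose that \eqref{C} fails. If $\int\rho_0\,dx>0$, then \eqref{euler} has no global smooth solution for any $\ve>0$.

If $\Theta(0)=\infty$ and $\int_0^\infty\Xi^{-1}dt=\infty$, the same holds for every $(\rho_0,u_0)\not\equiv0$ with $\int\rho_0\,dx=0$.
\end{theorem}

\begin{corollary}[\bf The criterion]\label{cor}
Let $\al$ be regular. Consider all data if $d=2$, and all irrotational data if $d=3$. Then \eqref{euler} has a global smooth solution for each such $(\rho_0,u_0)$ and all sufficiently small $\ve$ if and only if \eqref{C} holds.
\end{corollary}

The damped Burgers equation along outgoing rays suggests the simpler condition $\Theta(0)<\infty$. If $(1+t)\al\le d+3$, then $\Xi\le(1+t)^{d+3}$ and $\Theta(t)\le(1+t)^{d+1}\Theta(0)$, so the two conditions agree. In general they do not.

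\begin{theorem}[\bf Sharpness]\label{thm3}
{\rm(i)} For every $\mu>d+3$ there is a regular $\al$ with $(1+t)\al\le\mu$ and $\Theta(0)<\infty$ for which \eqref{C} fails.

{\rm(ii)} There is an $\al\ge0$, bounded with all its derivatives and satisfying \eqref{C}, for which every solution with $\int\rho_0\,dx>0$ blows up. Hence \eqref{reg} cannot be omitted from Corollary~\ref{cor}.
\end{theorem}

\begin{remark}
For $\al=\mu(1+t)^{-\lambda}$, condition \eqref{C} means $\lambda<1$, or $\lambda=1$ and $\mu>3-d$. So Theorem~\ref{thm1} covers both existence ranges of \cite{HY}. For $\lambda=1$ it needs no assumption on the vorticity as soon as $\mu>1$. For
\[
\al=\frac{3-d}{1+t}+\frac{\kappa}{(1+t)\log(e+t)},\qquad\kappa\ge0,
\]
condition \eqref{C} means $\kappa>2$.
\end{remark}

\begin{remark}
Here is the heuristic meaning of \eqref{C}. Friction does not destroy mass. However strong it has been before time $t$, it leaves a wave of width at most $t$ and slope at least of order $\ve t^{-d-1}$. Later weak damping lets this wave steepen for an effective time $\Theta(t)$.
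\end{remark}

\begin{remark}
For three-dimensional flows with vorticity we do not obtain a complete criterion: \eqref{C} is necessary, and \eqref{C} with \eqref{V} is sufficient. If $(1+t)\al$ is bounded, \eqref{V} just says that $\Xi^{-1}$ is integrable. The rotational case $d=3$, $\al=\mu/(1+t)$, $0<\mu\le1$ is not decided here.
\end{remark}

We now outline the proofs. Under \eqref{C} the Lipschitz norm of the solution is not known to be integrable in time, and no logarithm may be lost in its estimate. The main idea is to measure $\Xi^{1/2}$ times the solution, with vector fields applied, in $\dot B^{3/2}_{2,\infty}$. The index $\infty$ matches the supremum in \eqref{C}. The exponent $3/2$, together with the support condition, gives a Lipschitz bound near the sound cone without loss. Low frequencies are controlled by the conservation form of \eqref{euler}, and high frequencies by a corrected energy. This works while $t\al(t)$ is at most a small power of $t$. At the other times a Sobolev estimate suffices, and it allows the first argument to be restarted with uniform constants.

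Several tools are borrowed. Weighted estimates without Lorentz fields are due to Klainerman and Sideris \cite{KS}; see \cite{S97,ST} for first order systems and for the separate treatment of the vorticity. Time-dependent frequency zones are used by Wirth \cite{W} and in \cite{CPSZ,CSZ}. The energy corrections are of Shizuta--Kawashima type \cite{SK}. The blowup proof uses exponential test functions, as in \cite{YZ,LS}. We tune their scale to the times at which \eqref{C} fails, and we use a functional that involves no derivative of $\al$.

\medskip
The following conventions are used throughout.
\begin{itemize}
\item After rescaling $\rho,u,x$, we take $\bar\rho=1$ and $p=\rho^\gamma/\gamma$. We move the initial time to $t_0=M+1$. By finite propagation speed \cite{S85,STW}, the perturbation is then supported where $\sigma:=t-r\ge1$, with $r=|x|$. We may replace $1+t$ and $1+s$ by $t$ and $s$ in \eqref{reg}--\eqref{V} and in $\Theta$.
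\item $B=1+t\al$ and $w=t^{-(d-1)/2}\Xi^{-1/2}$, so that $\Theta=w^{-1}\int_t^\infty w$. Regularity means $|(t\p_t)^jB|\ls B$. It implies $B(s)\approx B(t)$ for $s\approx t$, and $|(t\p_t)^j\Xi^\kappa|\ls B^j\Xi^\kappa$ for fixed $\kappa$.
\item $\|\cdot\|$, $\|\cdot\|_D$ and $|\cdot|_\infty$ are the norms of $L^2(\R^d)$, $L^2(D)$ and $L^\infty(\R^d)$. We write $\|f\|_{ul}$ for the supremum of $\|f\|_D$ over unit balls $D$.
\item $P_k$, $k\in2^{\mathbb Z}$, is a radial Littlewood--Paley projection to $|\xi|\approx k$, and $\|f\|_*=\sup_kk^{3/2}\|P_kf\|$. By $f_R$ we denote the convolution of $f$ with a standard radial mollifier of radius $R$.
\item $Z$ is one of $\p_1,\dots,\p_d$, the scaling field $S=t\p_t+x\cdot\nabla$, or a rotation field. Rotations act on vectors as Lie derivatives. $Z^a$ is a word of length $|a|$ in these fields. An absolute value or norm containing $Z^{\le j}$ is summed over $|a|\le j$.
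\item We fix $N=20$, $n=14$, $m=200$, $\dl=1/220$ and $\nu=\dl/m$.
\end{itemize}

\section{Some Preliminaries}

Let $\theta=\frac2{\gamma-1}(\rho^{(\gamma-1)/2}-1)$ and $U=(\theta,u)$. For $V=(\vartheta,v)$ put
\[
\cA V=(\dv v,\nabla\vartheta),\quad \Pi V=(0,v),\quad \cL=\p_t+\cA,\quad
Q(U,V)=-u\cdot\nabla V-\tfrac{\gamma-1}2\theta\cA V.
\]
Then \eqref{euler} is the symmetric hyperbolic system $\cL U+\al\Pi U=Q(U,U)$. We use the local existence theorem, the continuation criterion and the Moser inequalities for such systems from \cite{M}. The system is invariant under translations and rotations, and $\cL S=(S+1)\cL$. Hence, for regular $\al$,
\begin{equation}\label{comm}
\cL Z^aU+\al\Pi Z^aU=\sum_{|c|<|a|}O(B/t)\,\Pi Z^cU+\sum_{b+c=a}Q(Z^bU,Z^cU).
\end{equation}
The coefficients $O(B/t)$ depend on $t$ only, and the last sum runs over the splittings in Leibniz's rule. We shall also use the identity
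\begin{equation}\label{KS}
t\cA V-x\cdot\nabla V=t\cL V-SV.
\end{equation}
The vorticity $\omega=\curl u$ satisfies
\begin{equation}\label{vort}
(\p_t+u\cdot\nabla+\dv u)(\Xi\omega)=\Xi\omega\cdot\nabla u,
\end{equation}
where the right side is absent if $d=2$.

Let $G(\rho)=p(\rho)-p(1)-(\rho-1)\ge0$. The conserved variables $Y=(\rho-1,\rho u)$ satisfy
\begin{equation}\label{cons}
\cL Y+\al\Pi Y=-(0,\dv\Sigma),\qquad \Sigma=\rho u\otimes u+G(\rho)\,\mathrm{Id}.
\end{equation}
The physical energy $E=\int\big(\frac12\rho|u|^2+\frac{G(\rho)}{\gamma-1}\big)dx\approx\|\Sigma\|_{L^1}$ obeys
\begin{equation}\label{energy}
-2\al E\le E'=-\al\int\rho|u|^2dx\le0 .
\end{equation}
In particular, for small $\ve$ we have $\|U\|\ls\ve$ as long as $|U|_\infty$ is small.

The first lemma turns \eqref{C} into a weight.

\begin{lemma}\label{lem-h}
Let $\al$ be regular and satisfy \eqref{C}. There is an increasing function $h>0$ such that, with $\beta=wh$,
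\begin{gather}
h'\ge B^m\beta h,\qquad tB^m\beta\le1,\label{h1}\\
h\gtrsim B^m\,\Xi^{1/2}t^{-(d+3)/2}\ \text{ if }B\le t^\nu,\qquad
h\gtrsim\Xi^{1/2}t^{-1}\ \text{ if }B=t^\nu.\label{h2}
\end{gather}
If $d=2$, then \eqref{V} holds with $q=5$.
\end{lemma}

\begin{proof}
For a large constant $A_0$ we have $(tB^mw)'\le(C-B/2)B^mw\le(A_0-B^m)w$. Define
\[
1/h=A_0\int_t^\infty w\,ds+tB^mw .
\]
Then $(1/h)'\le-B^mw$ and $1/\beta=A_0\Theta+tB^m$, which gives \eqref{h1}. Since $w$ decreases,
\[
\Theta(t)\le t+\frac{w(2t)}{w(t)}\Theta(2t)\ls t+e^{-cB(t)}t^{d+1}.
\]
So $1/\beta\ls B^{-m}t^{d+1}$ if $B\le t^\nu$, and $1/\beta\ls t^{1+\dl}$ if $B=t^\nu$. This gives \eqref{h2}.

Finally, $sw(s)\le(t+\Theta(t))w(t)$ for $s\ge t$. For $d=2$ it follows that
\[
\int_t^\infty\frac{\Xi(t)}{\Xi(s)}ds=\int_t^\infty\frac{sw(s)^2}{tw(t)^2}ds\le\frac{(t+\Theta)\Theta}t\ls t^5.\qedhere
\]
\end{proof}

For a function $g$ on the ball $\{r<t\}$ put $\|g\|_{\mathcal M}=\max_{i\le2}\sup\sigma^i|\nabla^ig|$. The next lemma is proved in the Appendix.

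\begin{lemma}\label{lem-B}
Let $t\ge1$ and $f\in C_0^\infty(\{r<t\})$. With constants independent of $t$, $R>0$ and $k$,
\begin{gather}
\|f\|_{\{\sigma\le R\}}\ls R^{3/2}\|f\|_*,\label{B1}\\
\|gf\|_*\ls\|g\|_{\mathcal M}\|f\|_*,\label{B2}\\
\|f\|_*\ls t^{1/2}\|\nabla^2f\|,\qquad |f|_\infty\ls t^{1/2}(\|f\|_*+\|\nabla f\|_*).\label{B3}
\end{gather}
If $g\in C_0^\infty(\{r<t\})$, then also
\begin{equation}\label{B4}
k^{3/2}\|[P_k,g]\nabla f\|\ls\big(|\nabla g|_\infty+|\sigma\nabla^2g|_\infty\big)\|f\|_* .
\end{equation}
\end{lemma}

Let $\cE_j=\|Z^{\le j}U\|$. The following bound for low frequencies uses vector fields at time $t$ only.

\begin{lemma}\label{lem-low}
Let $\al$ be regular, and let $\ve$ and $|Z^{\le N/2}U(t)|_\infty$ be small. For $|a|\le j\le N$,
\[
|\widehat{Z^aU}(t,\xi)|\ls B^j(\ve+\cE_j^2)(1+t|\xi|)^{j+1}.
\]
\end{lemma}

\begin{proof}
Write $[f]_j=\sup_\xi(1+t|\xi|)^{-j}|\hat f(\xi)|$. The symbol of $\cA$ is skew-Hermitian and $\al\ge0$. So \eqref{cons} and \eqref{energy} give $\p_t|\hat Y|\ls\ve^2|\xi|$, and hence $[Y]_1\ls\ve$.

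Clearly $t[\nabla f]_{j+1}\ls[f]_j$ and $[f]_0\le\|f\|_{L^1}$. If $f$ is supported in $\{r\le t\}$, then $x_if=t\varphi_i(x/t)f$ with a fixed $\varphi_i\in C_0^\infty$, so $[x_if]_j\ls t[f]_j$. Commute \eqref{cons} with $Z^a$ as in \eqref{comm}, and express $SZ^aY$ by \eqref{KS}. This gives
\[
[Z^{\le i+1}Y]_{i+2}\ls B\,[Z^{\le i}Y]_{i+1}+\|Z^{\le i}\Sigma\|_{L^1}.
\]
Both $\Sigma$ and $Y-U$ are smooth functions of $U$ vanishing to second order. Thus $\|Z^{\le j}(\Sigma,Y-U)\|_{L^1}\ls\cE_j^2$, and the lemma follows by induction.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

In \S\S3.1--3.3 we work on an interval $[T,T']$, with $T\ge20$, on which the solution exists and
\[
B(t)\le t^\nu,\qquad\text{so that}\quad B^m\le t^\dl .
\]
All constants are independent of $T$ and $T'$. Define
\[
X=\|Z^{\le n}(\Xi^{1/2}U)\|_*,\qquad W_j=\Xi^{-1}\|Z^{\le j}(\Xi\omega)\|.
\]
If $\curl u_0=0$, then $\omega\equiv0$; we set $\zeta=0$ and ignore the conditions on $\omega$ below. Otherwise \eqref{V} holds, by hypothesis or by Lemma~\ref{lem-h}, and we set $\zeta(t)=T^{-q-8}\,\Xi(T)/\Xi(t)$. In both cases
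\begin{equation}\label{zeta}
tB^m\zeta+\int_T^tB^m\zeta\,ds\ls T^{-1},\qquad (t\,\Xi B^m)^{1/2}\zeta\ls h(T).
\end{equation}
The first bound follows by integrating $(tB^m\zeta)'\le(C-B^m)\zeta$ and using \eqref{V}. For the second, use $\Xi\zeta\le T^{-8}\Xi(T)$, the first bound and \eqref{h2}. Consequently
\begin{equation}\label{phi}
\phi:=t^{-1-6\dl}+TB^N\zeta\qquad\text{satisfies}\qquad t\phi+\int_T^tB^{2N}\phi\,ds\ls1 .
\end{equation}

\begin{proposition}\label{prop}
Suppose that at $t=T$
\begin{equation}\label{start}
\begin{gathered}
t^{-\dl}\cE_N+X/h+t|\nabla Z^{\le N/2}U|_\infty+\|U\|_{H^{N+1}}\le C_*\ve,\\
W_{N-1}\le C_*\ve\zeta,\qquad \supp\omega\subset\{r\le T/8\}.
\end{gathered}
\end{equation}
If $\ve$ is small, depending on $C_*$, then on $[T,T']$
\[
|U|_\infty+t|\nabla U|_\infty+t^{-\dl}\|U\|_{H^{N+1}}\le C(C_*)\,\ve .
\]
\end{proposition}

We prove this by continuity. Let $\eta=K\ve$ with $K$ large and $K^2\ve\le1$, and assume
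\begin{gather}
\cE_N\le\eta t^\dl,\qquad X\le\eta h,\qquad W_{N-2}+t^{-3\dl}W_{N-1}\le\eta\zeta,\label{boot1}\\
|\nabla Z^{\le N/2}U|_\infty\le\sqrt\ve/t,\qquad\supp\omega\subset\{r\le T/4\}.\label{boot2}
\end{gather}
Implicit constants may depend on $C_*$ but not on $K$. Integrating \eqref{boot2} inwards from $r=t$, and interpolating it with the bound for $\cE_N$, we get
\begin{equation}\label{crude}
|Z^{\le N/2}U|\ls\sqrt\ve\,\min\{\sigma/t,\ t^{-1/3}\}\qquad(r\le t).
\end{equation}
Also
\begin{equation}\label{unconj}
\|Z^{\le n}U\|_*\ls\eta B^n\Xi^{-1/2}h=\eta B^nt^{(d-1)/2}\beta,\qquad
\|\curl Z^{\le j}u\|\ls B^NW_j\quad(j<N).
\end{equation}

\subsection{Estimates away from the cone and estimates of the vorticity}

For $1\le i\le6$ let $D_i=\{r\le(1-i/20)t\}$. For $i\le5$ let $\psi_i$ be a smooth cutoff function of $r/t$, supported in $D_i$ and equal to $1$ on $D_{i+1}$. Put
\[
\Lambda_{i,j}=\|\psi_iZ^{\le j}U\|_{ul}+\|\psi_i\nabla Z^{\le j}U\|.
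\]

\begin{lemma}\label{lem-int}
Under \eqref{boot1}--\eqref{boot2},
\begin{gather}
\Lambda_{1,N-1}\ls\eta(t^{2\dl-1}+t^{3\dl}TB^N\zeta),\qquad
\|Z^{\le N-1}U\|_{D_3}\ls\eta t^{-7\dl},\qquad \Lambda_{3,N-2}\ls\eta\phi,\label{int1}\\
\sup_{D_5}|Z^{\le N-4}U|\ls\eta\phi,\qquad
\|\nabla^2Z^{\le N-4}U\|_{D_6}\ls\eta(B\phi/t+B^N\zeta).\label{int2}
\end{gather}
\end{lemma}

\begin{proof}
For compactly supported $V=(\vartheta,v)$ we have $\|\nabla V\|^2=\|\cA V\|^2+\|\curl v\|^2$. Hence, for any Lipschitz weight $g$,
\begin{equation}\label{divcurl}
\|g\nabla V\|\le\|g\cA V\|+\|g\curl v\|+C\big\||\nabla g|V\big\|.
\end{equation}
Suppose that $\curl v$ is supported in $\{r\le T\}$. Take $g=r\psi_i$ and use \eqref{KS}. Since $r\le\frac{19}{20}t$ on $D_i$, the term $\|r\psi_i\cA V\|$ is absorbed, and
\begin{equation}\label{ell}
t\|\psi_i\cA V\|\ls t\|\psi_i\cL V\|+\|(V,SV)\|_{D_i}+T\|\curl v\|.
\end{equation}

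Let $j\le N-1$ and $e=\|Z^{\le j+1}U\|_{D_i}$. In each quadratic term of \eqref{comm} one factor carries at most $N/2$ fields. So \eqref{boot2} and \eqref{crude} give
\[
t\|\psi_i\cL Z^{\le j}U\|\ls Be+\sqrt\ve\,t^{2/3}\|\psi_i\nabla Z^{\le j}U\|.
\]
Estimate the last norm by \eqref{divcurl} with $g=\psi_i$, and insert the result in \eqref{ell}. After absorption, and by \eqref{zeta},
\[
t\|\psi_i\cA Z^{\le j}U\|\ls Be+(T+t^{2/3})B^NW_j\ls Be+\eta t^{-1/4}.
\]

The field $\psi_iV$ is recovered from $\cA(\psi_iV)$ and $\curl(\psi_iv)$ by convolution with kernels of size $|x|^{1-d}$. If $f$ is supported in a ball of radius $R$, then $\||x|^{1-d}*f\|_{ul}\ls\log^{1/2}(2+R)\|f\|$, as one sees by splitting the kernel at $|x|=1$. Use this with $R=T$ for $\psi_i\curl v$ and with $R=t$ for the other terms. Together with \eqref{divcurl} it yields
\begin{equation}\label{Lambda}
\Lambda_{i,j}\ls t^{\dl-1}\big(\|Z^{\le j+1}U\|_{D_i}+\eta t^{-1/4}\big)+TB^NW_j .
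\end{equation}
The case $(i,j)=(1,N-1)$ is the first bound in \eqref{int1}. In particular $\Lambda_{1,N-1}\ls\eta t^{3\dl-1}$.

Let $f=Z^aU$ with $|a|\le N-1$, and let $R=t^{1-10\dl}/20$. By Lemma~\ref{lem-low},
\[
\|f\|_{D_3}\ls\|f_R\|+R\|\nabla f\|_{D_2}\ls\eta t^{3\dl}\big(R^{-d/2}(t/R)^N+R/t\big)\ls\eta t^{-7\dl},
\]
because $R^{-1}(t/R)^N\approx t^{-1+210\dl}=t^{-10\dl}$. Now \eqref{Lambda} with $(i,j)=(3,N-2)$ completes \eqref{int1}. The Sobolev inequality on unit balls gives the first bound in \eqref{int2}.

Finally let $V=\p_lZ^aU$ with $|a|\le N-4$. On $D_5$ we now have $t|Z^{\le N-4}U|\ls\eta$. Hence $t|\cL V|+|V|+|SV|\ls B|\nabla Z^{\le N-3}U|$ there. The last bound in \eqref{int2} follows from \eqref{ell} and \eqref{divcurl} with $\psi_5$.
\end{proof}

\begin{lemma}\label{lem-vort}
We have $W_{N-2}+t^{-3\dl}W_{N-1}\ls\ve\zeta$ and $\supp\omega\subset\{r\le T/8+1\}$.
\end{lemma}

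\begin{proof}
The support of $\omega$ moves with the fluid. By \eqref{int2} and \eqref{phi} its displacement is $O(\eta)$.

Apply $Z^a$ to \eqref{vort}, where $|a|\le j$ and $j\in\{N-2,N-1\}$. Apart from the transport term, we meet products $Z^bu\,\nabla Z^c(\Xi\omega)$ with $|c|<j$, and products $\nabla Z^bu\,Z^c(\Xi\omega)$. In both, $|b|+|c|\le j$. If $|b|\le N/2$ we use \eqref{int2}. Otherwise $|c|<N/2$, and we use $\|fg\|\ls\|f\|_{ul}\|g\|_{H^2}$. Thus
\[
(\Xi W_{N-2})'\ls\eta\phi\,\Xi W_{N-2},\qquad
(\Xi W_{N-1})'\ls\eta\phi\,\Xi W_{N-1}+\Lambda_{1,N-1}\,\Xi W_{N-2}.
\]
Since $\int_T^t\Lambda_{1,N-1}\,ds\ls\eta t^{3\dl}$ and $\Xi\zeta$ is constant, Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Estimates near the cone and the highest order energy}

Fix smooth cutoff functions $\chi$ and $\tilde\chi$ of $r/t$. We take $\chi=0$ for $r\le t/3$ and $\chi=1$ for $r\ge t/2$. We take $\tilde\chi=0$ for $r\le t/4$ and $\tilde\chi=1$ for $r\ge t/3$.

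\begin{lemma}\label{lem-ext}
In the region $t/4\le r<t$,
\begin{align}
\sigma|\nabla Z^{\le j}U|&\ls B|Z^{\le j+1}U|&&(j\le N-1),\label{ext1}\\
\sigma^{i-1}|\nabla^iZ^aU|&\ls\eta B^{2n}\beta&&(i+|a|\le n-3).\label{ext2}
\end{align}
Moreover,
\begin{gather}
\|\tilde\chi\nabla Z^{\le n/2}U\|_{\mathcal M}+\|\tilde\chi\sigma^{-1}Z^{\le n/2}U\|_{\mathcal M}\ls\eta B^{2n}\beta,\label{ext3}\\
\|\chi\sigma\nabla Z^{\le n-1}U\|_*\ls B\|Z^{\le n}U\|_*.\label{ext4}
\end{gather}
\end{lemma}

\begin{proof}
Split $\nabla$ into radial and angular parts in \eqref{KS}. The coefficient of $\p_rV$ is a symmetric matrix with eigenvalues $t-r$, $-t-r$ and $-r$. Its eigenprojections depend smoothly on $x/r$. Inverting it, we obtain
\begin{equation}\label{alg}
\sigma\nabla V=\Gamma(x/t)\big(V,\ (ZV)_Z,\ t\cL V\big),
\end{equation}
where the matrix $\Gamma(y)$ is smooth on $\frac14\le|y|\le1$. By \eqref{comm}, \eqref{boot2} and \eqref{crude},
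\[
t|\cL Z^{\le j}U|\ls B|Z^{\le j}U|+\sqrt\ve\,\sigma|\nabla Z^{\le j}U|.
\]
This proves \eqref{ext1}.

Take a point with $\sigma=R\le3t/4$, and let $|a|\le n-3$. Apply the Sobolev inequalities on the sphere and on the interval $R/2\le\sigma\le R$. Then use \eqref{ext1}, \eqref{B1} and \eqref{unconj}. We get
\[
|Z^aU|\ls t^{-\frac{d-1}2}R^{-\frac12}B\,\|Z^{\le n}U\|_{\{\sigma\le R\}}\ls\eta B^{n+1}\beta\sigma .
\]
We prove \eqref{ext2}, with $B^{n+1+i}$ on the right, by induction on $i$. For $i\ge1$, \eqref{alg} with $V=\nabla^{i-1}Z^aU$ gives
\[
\sigma|\nabla^iZ^aU|\ls B|\nabla^{i-1}Z^{\le|a|+1}U|+t\sum_{l=0}^{i-1}\sum_{b+c=a}|\nabla^lZ^bU|\,|\nabla^{i-l}Z^cU|.
\]
After summing over $|a|\le n-3-i$, the terms with $l=0$ are absorbed, because $t|Z^bU|\ls\eta\sigma$ by \eqref{h1}. By induction the terms with $l\ge1$ are $O(t\sigma^{2-i}\eta^2B^{4n}\beta^2)=O(\sigma^{2-i}\eta\beta)$. This proves \eqref{ext2}. Since $n/2+3\le n-3$, it also proves \eqref{ext3}.

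For \eqref{ext4}, multiply \eqref{alg} for $V=Z^aU$, $|a|\le n-1$, by $\chi$ and use \eqref{B2}. Each term $\chi Q(Z^bU,Z^cU)$ has one of the forms
\begin{equation}\label{forms}
(\tilde\chi\nabla Z^cU)(\chi Z^bU),\quad |c|\le n/2,\qquad\text{or}\qquad
(\tilde\chi\sigma^{-1}Z^bU)(\chi\sigma\nabla Z^cU),\quad|b|\le n/2 .
\end{equation}
The first factors have $\mathcal M$-norm $O(\eta/t)$, by \eqref{ext3} and \eqref{h1}. So terms of the first form are bounded by the right side of \eqref{ext4}, and those of the second form are absorbed.
\end{proof}

Since $N/2+1\le n-3$, the bounds \eqref{int2} and \eqref{ext2} give
\begin{equation}\label{lip}
|\nabla Z^{\le N/2}U|_\infty\ls\eta/t .
\end{equation}

\begin{lemma}\label{lem-E}
We have $\cE_N\ls\ve t^\dl$.
\end{lemma}

\begin{proof}
Consider a term $Q(Z^bU,Z^cU)$ with $|b|+|c|\le N$ and $|c|<N$. We claim that its $L^2$ norm is $O(\eta\cE_N/t)$. If $|c|\le N/2$, this follows from \eqref{lip}. Otherwise $|b|\le N/2$. Then we use \eqref{int2} for $r\le t/2$, and \eqref{ext1}, \eqref{ext2}, \eqref{h1} for $r\ge t/2$. The remaining term $Q(U,Z^aU)$ is handled by symmetry and \eqref{lip}.

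Let $\tilde\cE^2=\sum_{|a|\le N}\kappa^{2|a|}\|Z^aU\|^2$ with a small constant $\kappa$. The linear terms of \eqref{comm} contribute at most
\[
\big(-2\al+C\kappa(\al+1/t)\big)\sum_{|a|\le N}\kappa^{2|a|}\|Z^au\|^2
\]
to $(\tilde\cE^2)'$. If $C\kappa\le\dl$ and $\eta$ is small, then $(\tilde\cE^2)'\le2\dl\tilde\cE^2/t$. The lemma follows from \eqref{start}.
\end{proof}

\subsection{Estimates of the Besov norm}

Let $V=\Xi^{1/2}U$ and $J(\vartheta,v)=(\vartheta,-v)$. Then $\cL V=\frac\al2JV+Q(U,V)$. For $|a|\le n$ this gives
\begin{equation}\label{Veq}
\cL Z^aV=\sum_{|c|\le|a|}\al_{ac}(t)JZ^cV+Q(\chi U,Z^aV)+R_a,\qquad|\al_{ac}|+t|\al_{ac}'|\ls B/t,
\end{equation}
where
\[
R_a=\chi\sum_{b+c=a,\ |c|<|a|}Q(Z^bU,Z^cV)+(1-\chi)\sum_{b+c=a}Q(Z^bU,Z^cV).
\]

\begin{lemma}\label{lem-R}
We have $\|R_a\|_*\ls\eta^2(h'+B^{2N}\phi h)$.
\end{lemma}

\begin{proof}
We may replace $Z^cV$ by $\Xi^{1/2}B^nZ^{\le|c|}U$. The terms of the first sum then have the forms \eqref{forms}. By \eqref{B2}, \eqref{ext3}, \eqref{ext4} and \eqref{unconj}, they contribute $O(\eta^2B^{4n+1}\beta h)$. By \eqref{h1} this is $O(\eta^2h')$.

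A term of the second sum is $\Xi^{1/2}B^nfg$. Here $f$ is a component of $\psi_5Z^bU$ with $|b|\le n/2$, and $g$ is a component of $(1-\chi)Z^cU$ with $|c|\le n+1$. Lemmas~\ref{lem-B} and \ref{lem-int} give
\begin{gather*}
\|f\|_*+t^{-1/2}|f|_\infty\ls\eta B^n\Xi^{-1/2}h,\qquad |f|_\infty+|g|_\infty\ls\eta\phi,\\
\|g\|_*\ls t^{1/2}\|\nabla^2g\|\ls\eta Bt^{-1/2}\phi+\eta t^{1/2}B^N\zeta .
\end{gather*}
We use the standard product estimate $\|fg\|_*\ls|g|_\infty\|f\|_*+|f|_\infty\|g\|_*$, see \cite[Chapter~2]{BCD}. Pair the first bound for $|f|_\infty$ with the first term in the bound for $\|g\|_*$, and the second with the second. By \eqref{zeta},
\[
\Xi^{1/2}B^n\|fg\|_*\ls\eta^2B^{2n+1}\phi h+\eta^2\phi\,(t\Xi)^{1/2}B^{n+N}\zeta\ls\eta^2B^{2N}\phi h.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-X}
We have $X\ls\ve h$.
\end{lemma}

\begin{proof}
Fix $k$. Put $V^a=(\vartheta^a,v^a)=P_kZ^aV$ and $e^2=\sum_{|a|\le n}\|V^a\|^2$. We must show that $k^{3/2}e\ls\ve h$. Let $A_1$ be a large constant.

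\emph{Low frequencies: $tk\le A_1B^4$.} By \eqref{B1} with $R=t$, we have $\cE_n^2\le\cE_N\cE_n\ls\eta^2t^{\dl+3/2}B^n\Xi^{-1/2}h$. Note that $2n+4(n+4)=100$. Lemma~\ref{lem-low} and \eqref{h2} give
\begin{equation}\label{lowk}
k^{3/2}e\ls B^{100}\,\Xi^{1/2}t^{-(d+3)/2}(\ve+\cE_n^2)\ls\ve h+\eta^2B^{114}t^{\dl-d/2}h\ls\ve h.
\end{equation}

\emph{High frequencies: $tk\ge A_1B^4$.} Applying $P_k$ to \eqref{Veq}, we get
\[
\cL V^a=\sum_c\al_{ac}JV^c+Q(\chi U,V^a)+f^a .
\]
By Lemma~\ref{lem-R}, \eqref{B4}, \eqref{ext2} and \eqref{h1},
\begin{equation}\label{fa}
k^{3/2}\big(\|f^a\|+|\nabla(\chi U)|_\infty e\big)\ls\eta^2(h'+B^{2N}\phi h).
\end{equation}
The terms containing $J$ oscillate, and we remove them by correcting the energy. Let
\[
I_{ac}=\langle\vartheta^a,\Delta^{-1}\dv v^c\rangle=O(e^2/k),
\]
and let $\mathbb P$ be the projection onto divergence-free fields. Direct differentiation gives
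\[
I_{ac}'=-\langle V^a,JV^c\rangle-\langle\mathbb Pv^a,\mathbb Pv^c\rangle+O\big(k^{-1}e\,\|(\cL V^a,\cL V^c)\|\big).
\]
Here $\|\cL V^a\|\ls(B/t+k|U|_\infty)e+\|f^a\|$. Put $\tilde e^2=e^2+2\sum_{a,c}\al_{ac}I_{ac}$. If $A_1$ is large, then $\tilde e\approx e$. The terms $\langle V^a,JV^c\rangle$ cancel in $(\tilde e^2)'$, and we are left with
\begin{equation}\label{highk}
\tilde e'\ls\Big(\frac{B^2}{t^2k}+\frac Bt|U|_\infty\Big)\tilde e+|\nabla(\chi U)|_\infty e+\sum_a\Big(\|f^a\|+\frac Bt\|\mathbb Pv^a\|\Big).
\end{equation}
The coefficient of $\tilde e$ has a bounded integral over the times in question. Indeed $B^2\le(tk)^{1/2}$ and $t\ge1/k$ at these times, and $B|U|_\infty/t\ls t^{-5/4}$ by \eqref{crude}. By Lemma~\ref{lem-vort} and \eqref{zeta},
\[
\frac Btk^{3/2}\|\mathbb Pv^a\|\ls\frac Bt\|\curl Z^a(\Xi^{1/2}u)\|_{H^1}\ls\ve t^{-1}B^{N+1}\Xi^{1/2}\zeta\ls\ve t^{-3/2}h(T).
\]

Let $[s,t]\subset[T,t]$ be the largest interval ending at $t$ on which $k$ is a high frequency. Then $k^{3/2}e(s)\ls\ve h(s)$, by \eqref{start} if $s=T$ and by \eqref{lowk} otherwise. Integrate \eqref{highk} over $[s,t]$, using \eqref{fa}, \eqref{phi} and the monotonicity of $h$. We obtain $k^{3/2}e(t)\ls(\ve+\eta^2)h(t)\ls\ve h(t)$.
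\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Choose $K$ large and then $\ve$ small. Lemmas~\ref{lem-vort}, \ref{lem-E}, \ref{lem-X} and \eqref{lip} strictly improve \eqref{boot1}--\eqref{boot2}. So these bounds hold on all of $[T,T']$. Now \eqref{lip} gives $|U|_\infty+t|\nabla U|_\infty\ls K\ve$. The remaining bound follows from $\frac d{dt}\|U\|_{H^{N+1}}\ls|\nabla U|_\infty\|U\|_{H^{N+1}}$.
\end{proof}

\subsection{Estimates at times of strong damping}

In this subsection $s=N+1$. Where $\al>0$, put $\ell=1+1/\al$ and $\varkappa=1/(\al\ell^2)\le\al$. Define
\[
H=H_\theta+H_u,\qquad H_f=\sum_{j=1}^s\ell^{2j}\|\nabla^jf\|^2,\qquad
\tilde H=H+c_0\varkappa\ell^{2s}\langle\nabla^{s-1}u,\nabla^{s-1}\nabla\theta\rangle .
\]
Since $\varkappa\ell\le1$, we have $\tilde H\approx H$ if $c_0>0$ is small.

\begin{lemma}\label{lem-strong}
Let $c_0$ and $\ve$ be small, and let $t$ and $B(t)$ exceed a sufficiently large constant. Assume that $|U|_\infty+\frac tB|\nabla U|_\infty\le\sqrt\ve$. If $\al(t)>1$, assume also that $H\le\ve$. Then
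\[
\tilde H'\le-c\varkappa\tilde H+C\varkappa\ve^2 .
\]
\end{lemma}

\begin{proof}
Here $|\al'|\ls\al/t$. So $|\ell'/\ell|\ls\varkappa\ell/t$, and $\ell/t=1/t+1/(B-1)$ is small.

Consider the cubic terms in $H'$. If $\al\le1$, then $\varkappa\approx\al$, and they are $O(|\nabla U|_\infty H)=O(\sqrt\ve\,\varkappa H)$. If $\al>1$, then $\ell\approx1$ and $\varkappa\approx1/\al$. After the usual integration by parts, every factor in a cubic term carries between $1$ and $s$ derivatives, and at least one factor comes from $u$. So these terms are $O(H_u^{1/2}H)=O(\sqrt\ve\,(\al H_u+\varkappa H))$. In both cases
\[
H'\le-\al H_u+C(\sqrt\ve+\ell/t)\varkappa H .
\]
Next, $\|\nabla^{s-1}Q(U,U)\|\ls|U|_\infty\|\nabla^sU\|$. Hence the derivative of $\tilde H-H$ is at most
\[
c_0\varkappa\ell^{2s}\Big(-\tfrac12\|\nabla^s\theta\|^2+C\|\nabla^su\|^2+C\al^2\|\nabla^{s-1}u\|^2\Big)
\le-\tfrac12c_0\varkappa\ell^{2s}\|\nabla^s\theta\|^2+Cc_0\al H_u .
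\]
By interpolation and \eqref{energy}, $H_\theta\ls\ell^{2s}\|\nabla^s\theta\|^2+\ve^2$. Adding the two inequalities proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Fix a large time $t_1$; the implicit constants below do not depend on it. By local existence, $\|U\|_{H^{N+1}}\le C(t_1)\ve$ on $[t_0,t_1]$. We let $\ve$ denote a fixed large multiple of the original parameter. We may then assume that $\|U\|_{H^{N+1}}\le c_1\ve$ on $[t_0,t_1]$, with $c_1$ as small as we wish in terms of $t_1$. Suppose that on $[t_0,t_*]$
\begin{equation}\label{G}
\|U\|_{H^{N+1}}\le\ve t,\qquad|U|_\infty+\frac tB|\nabla U|_\infty\le\sqrt\ve .
\end{equation}
We improve these bounds at each $t\in[t_1,t_*]$.

\emph{Step 1: $B(t)\ge t^\nu$.} We claim that $H(t)\ls\ve^2$. Let $[T,t]\subset[t_1,t]$ be the largest interval ending at $t$ on which $B(\tau)\ge\tau^\nu$. If $T=t_1$, then $H(T)\le\ve^2$ by the choice of $c_1$. Otherwise $B(T)=T^\nu$, so $\varkappa\approx\al\approx T^{\nu-1}$ and $\al\le1$ on $[T/2,T]$. Lemma~\ref{lem-strong} and \eqref{G} then give
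\[
H(T)\ls\ve^2+\ve^2T^{2N+4}e^{-cT^\nu}\ls\ve^2 .
\]
In both cases the claim follows from Lemma~\ref{lem-strong} on $[T,t]$, where the assumption $H\le\ve$ persists by continuity. With \eqref{energy} we conclude that
\begin{equation}\label{strong}
\|\nabla^jU(t)\|\ls\ve\ell^{-j},\qquad0\le j\le N+1 .
\end{equation}
In particular $|U|_\infty\ls\ve$ and $|\nabla U|_\infty\ls\ve\min\{1,\al\}$.

\emph{Step 2: $B(t)<t^\nu$.} Let $[T,t]\subset[t_1,t]$ be the largest interval ending at $t$ on which $B(\tau)\le\tau^\nu$. We verify \eqref{start} with a constant $C_*$ independent of $T$ and $t_1$. By \eqref{G}, $\omega(T)$ is supported in $r\le M+\sqrt\ve\,T\le T/8$. If $T=t_1$, the other conditions hold by the choice of $c_1$.

Otherwise $B(T)=T^\nu$, and \eqref{strong} holds at time $T$ with $\ell\approx T^{1-\nu}$. The function $\bar U(\tau,y)=U(T\tau,Ty)$ solves the same system with the coefficient $T\al(T\tau)$. At $\tau=1$ this coefficient and its derivatives are $O(T^\nu)$, and $\bar U$ is supported in $|y|\le1$. Starting from \eqref{strong} and using the equation repeatedly, we get
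\[
\|\p_\tau^i\bar U(1)\|_{H^{N+1-i}}\ls\ve T^{(N+1+i)\nu-d/2},\qquad 0\le i\le N+1 .
\]
The quadratic terms are harmless here, because all these bounds are $O(\ve)$. Thus
\[
\|(T\nabla)^jZ^aU(T)\|\ls\ve T^{42\nu},\qquad j+|a|\le N+1 .
\]
By the Sobolev inequality, \eqref{B3} and \eqref{h2}, at time $T$ we have
\[
\cE_N\ls\ve T^\dl,\qquad T|\nabla Z^{\le N/2}U|_\infty\ls\ve,\qquad X\ls\ve\,\Xi^{1/2}T^{\dl-3/2}\ls\ve h .
\]

It remains to bound $W_{N-1}$ when $\curl u_0\ne0$. On $[T/2,T]$, \eqref{vort} and \eqref{G} give $\|\omega\|'\le-\frac\al2\|\omega\|$. So $\|\omega(T)\|\ls\ve Te^{-cT^\nu}$. Also $\|\omega(T)\|_{H^N}\ls\ve$. We express the time derivatives of $\Xi\omega$ by the rescaled form of the linear equation \eqref{vort}, and then interpolate. This yields
\[
W_{N-1}(T)\ls T^N\|\omega(T)\|_{H^{N-1}}\ls\ve T^{N+1}e^{-cT^\nu/N}\ls\ve\zeta(T).
\]
So Proposition~\ref{prop} applies on $[T,t]$.

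The two steps show that on $[t_1,t_*]$
\[
\|U\|_{H^{N+1}}\ls\ve t^\dl,\qquad|U|_\infty\ls\ve,\qquad|\nabla U|_\infty\ls\ve\min\{1,B/t\}.
\]
If $t_1$ is large and $\ve$ is small, this strictly improves \eqref{G}. By continuity and the continuation criterion, the solution is global and smooth and satisfies the stated bounds. \qed

\section{Proof of Theorem \ref{thm2}}

Suppose that $(\rho,u)$ is a global smooth solution. Let $\mathfrak m=\int(\rho-1)dx\ge0$ be its conserved excess mass. For small $k>0$ put
\[
\varphi=\frac1d\sum_{i=1}^d\cosh(kx_i),\qquad F(t)=\int\varphi\,(\rho-1)\,dx,\qquad\Phi(t)=\int_{r\le t}\varphi\,dx .
\]
The function $\varphi$ is convex and $\Delta\varphi=k^2\varphi$. So \eqref{cons} gives
\begin{equation}\label{F}
F''+\al F'\ge k^2F+k^2\int\varphi\,G(\rho)\,dx .
\end{equation}

\emph{Step 1: positivity.} Let $I=\int|x|^2(\rho-1)dx$. By \eqref{cons} and \eqref{energy},
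\[
(\Xi I')'=2\Xi\Big(d\mathfrak m+\int\operatorname{tr}\Sigma\,dx\Big)\ge2d\mathfrak m+cE(t_0)\,\Xi^{-1}.
\]
If $\mathfrak m>0$, there is a time $t_1$ with $I'(t_1)>0$. In the second case of the theorem, $\Xi I'\to\infty$ and hence $I\to\infty$. There we choose $t_1$ with $I(t_1)>0$ and $I'(t_1)>0$. At $t=t_1$ we have
\[
F=\mathfrak m+\frac{k^2}{2d}I+O(k^4),\qquad F'=\frac{k^2}{2d}I'+O(k^4).
\]
Since $(\Xi F')'\ge k^2\Xi F$, it follows that for all small $k$
\[
F>0,\qquad F'>0,\qquad F\ge\mathfrak m/2\qquad\text{on }[t_1,\infty).
\]

\emph{Step 2: a Riccati inequality.} Let $T=1/k\ge t_1$ and $t\ge T$. Integration over the slices $x_i=\mathrm{const}$ gives
\[
k^{-d}e^{kt}\ls\Phi\ls k^{-d}(kt)^{(d-1)/2}e^{kt}.
\]
By Jensen's inequality and \eqref{energy},
\[
G(1+F/\Phi)\le\Phi^{-1}\int\varphi\,G(\rho)\,dx\ls k^dE(t_0).
\]
So $F/\Phi\le1$ for small $k$, and therefore $\int\varphi\,G(\rho)\,dx\ge cF^2/\Phi$. By \eqref{F}, the function $y=F'/(kF)>0$ satisfies
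\[
y'\ge k(1-y^2)-\al y+ckF/\Phi .
\]
Define $z=\log F+\arctan y$. Then $F\approx e^z$, and
\begin{equation}\label{z}
z'\ge k-\frac{\al y}{1+y^2}+k\,\frac{y(y-1)^2+cF/\Phi}{1+y^2}\ge k-\frac\al2+c'k\frac F\Phi .
\end{equation}
For the last inequality, treat $y\le2$ and $y\ge2$ separately and use $F/\Phi\le1$. Hence $\Psi=e^{z-kt}(\Xi(t)/\Xi(T))^{1/2}$ satisfies
\[
\Psi'\gtrsim T^{-d-1}\frac{w(t)}{w(T)}\Psi^2,\qquad\Psi(T)\approx F(T),
\]
with constants independent of $T$. Integrating $(-1/\Psi)'$ over $[T,\infty)$, we find
\[
F(T)\,\Theta(T)\ls T^{d+1}\qquad\text{for all large }T.
\]
In particular $\Theta$ is finite, which is a contradiction in the second case of the theorem. In the first case we get $\Theta(T)\ls T^{d+1}/\mathfrak m$ for large $T$. Since a finite $\Theta$ is continuous, \eqref{C} holds, which is again a contradiction. \qed

\section{Proof of Theorem \ref{thm3}}

(i) We construct $\al$ on $t\ge1$, where $t$ stands for the original $1+t$. Fix $\kappa$ with $d+3<2\kappa<\mu$. Given $T_j$, define $T_j'$ by
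\[
\int_{T_j}^{T_j'}t^{-(d-1)/2}dt=T_j^\kappa,
\]
and take $T_{j+1}>4T_j'$. Let $\al=0$ on $[1,T_1]$ and on each $[T_j,T_j']$. Let $\al=\mu/t$ on each $[2T_j',T_{j+1}/2]$. Join these pieces by rescaled copies of fixed cutoff functions. Then $\al$ is regular and $0\le t\al\le\mu$.

We have $\Theta(T_j)\ge T_j^{\kappa+(d-1)/2}$, so \eqref{C} fails. On the other hand, for $j\ge2$,
\[
\int_{T_j}^{T_{j+1}}w\,dt\ls T_j^\kappa\,\Xi(T_j)^{-1/2}\le T_j^{\kappa-\mu/2}(4T_{j-1}')^{\mu/2}.
\]
Choose $T_j$ inductively so that the last expression is at most $2^{-j}$. Then $w$ is integrable, as required.

(ii) Let $t_j=100^j$ if $d=2$, and $t_j=\exp(10^j)$ if $d=3$. In both cases $\int_{t_j+1}^{t_{j+1}}t^{-(d-1)/2}dt\approx10^j$. Fix $0\le g\in C_0^\infty(0,1)$ with $\int g=6$, and put
\[
\al(t)=\sum_{j\ge1}g(t-t_j).
\]
A fixed shift of time does not affect the estimates below. On $[t_j,t_{j+1}]$ we have $\Xi\approx e^{6j}$. Since $e^3>10$,
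\[
\Theta(t)\ls t^{(d-1)/2}\sum_{i\ge j}e^{-3(i-j)}10^i\ls t\log t .
\]
So \eqref{C} holds.

Suppose that a solution with $\mathfrak m>0$ is global. Fix a small $k$ and take $z$ as in \S4. For large $j$ put $\Psi=e^{z-kt+2j}$ on $[t_j+1,t_{j+1}]$. There $\al=0$, so \eqref{z} gives
\[
\Psi'\ge c_k\,e^{-2j}\,t^{-(d-1)/2}\Psi^2 .
\]
Because $F$ increases, $z-kt$ drops by at most $\pi/2+k<2$ across $[t_j,t_j+1]$. Thus $\Psi$ does not decrease from one interval to the next. Summing the decrements of $1/\Psi$, we get $\sum_je^{-2j}10^j<\infty$. This is false, since $e^2<10$. \qed

\appendix
\section{Proof of Lemma \ref{lem-B}}

Splitting frequencies at $1/|y|$ or at $1/R$ gives
\begin{gather}
\|f-2f(\cdot+y)+f(\cdot+2y)\|\ls|y|^{3/2}\|f\|_*,\label{A1}\\
\|f-f_R\|+R^2\|\nabla^2f_R\|\ls R^{3/2}\|f\|_*.\label{A2}
\end{gather}
The function $f_R$ is supported in the ball $\{r<t+R\}$. Hardy's inequality in that ball yields
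\begin{equation}\label{A3}
\|(\sigma+R)^{-2}f_R\|+\|(\sigma+R)^{-1}\nabla f_R\|\ls\|\nabla^2f_R\|\ls R^{-1/2}\|f\|_* .
\end{equation}

\emph{Proof of \eqref{B1}.} Cover $\R^d$ by finitely many cones $\{x\cdot e\ge r/2\}$ with $|e|=1$. Let $x$ lie in such a cone, with $\sigma\le R$, and let $y=2Re$. Then $f(x+y)=f(x+2y)=0$, and \eqref{A1} applies.

\emph{Proof of \eqref{B2}.} Let $\|g\|_{\mathcal M}=1$ and $R=1/k$. If $R\le t/4$, let $\chi_R$ be a smooth function of $\sigma/R$ that vanishes for $\sigma\le R$ and equals $1$ for $\sigma\ge2R$. Otherwise let $\chi_R=0$. Then $|\nabla^i(\chi_Rg)|\ls(\sigma+R)^{-i}$ on $\{r<t\}$ for $i\le2$. By \eqref{B1}, \eqref{A2} and \eqref{A3},
\[
\|P_k(gf)\|\ls\|(1-\chi_R)f\|+\|f-f_R\|+R^2\|\nabla^2(\chi_Rgf_R)\|\ls R^{3/2}\|f\|_* .
\]

\emph{Proof of \eqref{B3}.} The first bound follows from $\|f\|_*^2\ls\|\nabla f\|\|\nabla^2f\|$ and Poincar\'e's inequality. For the second, use Bernstein's inequality in the ranges $k\le1/t$, $1/t<k\le1$ and $k>1$. In the first range use $\|f\|\ls t^{3/2}\|f\|_*$, which follows from \eqref{B1}.

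\emph{Proof of \eqref{B4}.} Normalize $|\nabla g|_\infty+|\sigma\nabla^2g|_\infty=1$. Let $R=1/k$, and let $\mathcal K$ be the kernel of $P_k$. One integration by parts gives
\[
\|[P_k,g]\nabla(f-f_R)\|\ls\|f-f_R\|.
\]
For the other part we write
\[
[P_k,g]\nabla f_R(x)=\int\mathcal K(y)\big(g(x-y)-g(x)\big)\big(\nabla f_R(x-y)-\nabla f_R(x)\big)dy+P_kg(x)\,\nabla f_R(x).
\]
The integral has $L^2$ norm $O(R^2\|\nabla^2f_R\|)$. For $\sigma>0$ we have $|g(x+y)+g(x-y)-2g(x)|\ls|y|^2/\sigma$. Indeed, this follows from the bound on $\nabla^2g$ if $|y|\le\sigma/2$, and from the bound on $\nabla g$ otherwise. The kernel $\mathcal K$ is even and has mean zero. Hence $|P_kg|\ls R^2/\sigma$ for $\sigma>0$, and $|P_kg|\ls R$ everywhere. So $|P_kg|\ls R^2/(\sigma+R)$ on the support of $f_R$. Now \eqref{A2} and \eqref{A3} give \eqref{B4}. \qed

\end{document}
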